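\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[remark]{Example}

\begin{document}
\title{Exact isoperimetry for small sets\\ between exponential and Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for many product measures with tails between exponential and
Gaussian, including the products of $e^{-|x|^p}dx/Z$ for $1<p<2$, coordinate
half-spaces solve the isoperimetric problem exactly when their measure is below
a bound independent of the dimension. Near the exponential law this property
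has a sharp threshold, given by the constant $\sqrt2\,e^{\pi/4}$. Below the
threshold we compute the dimension free profile to second order.
\end{abstract}

\section{Introduction}

In this paper the isoperimetric problem is solved, for sets of small measure
and in all dimensions at once, for a large family of non-Gaussian product
measures. Let $\mu$ be a probability measure with a density on a Riemannian
manifold $M$. Writing $A_\varepsilon$ for the set of points within distance
$\varepsilon$ of a Borel set $A$, one defines the boundary measure and the
isoperimetric profile by
$$
\mu_s(\partial A)=\liminf_{\varepsilon\to0^+}
\frac{\mu(A_\varepsilon\setminus A)}{\varepsilon},
\qquad I_\mu(t)=\inf\{\mu_s(\partial A);\ \mu(A)=t\}.
$$
Products carry the $\ell_2$ distance. Since cylinders are competitors,
$I_{\mu^\infty}:=\inf_n I_{\mu^n}$ is at most $I_\mu$.

For the standard Gaussian measure, half-spaces are optimal in every dimension
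\cite{ST,Bor}. We denote its profile by $G$; it satisfies
$G'^2=2\log\frac1{\sqrt{2\pi}\,G}$ and $GG''=-1$. Among even measures on the
line, only for Gaussians are coordinate half-spaces optimal in all dimensions
and at all volumes \cite{BH96}. Most work on other measures has therefore aimed
at inequalities of the form
\begin{equation}\label{eq:approx}
I_{\mu^\infty}\ge K\,I_\mu\qquad\text{for some }K>0 .
\end{equation}
Bobkov and Houdr\'e \cite{BH} proved \eqref{eq:approx} for the two-sided
exponential law $\nu$. Let $\cP$ be the class of increasing convex functions
$\Phi:\R^+\to\R^+$ which are $\mathcal C^2$ near $+\infty$, with $\Phi(0)=0$
and $\sqrt\Phi$ concave. The main theorem of Barthe, Cattiaux and Roberto
\cite{BCR} gives \eqref{eq:approx} for the probability measures
$$
d\mu_\Phi(x)=Z^{-1}e^{-\Phi(|x|)}dx,\qquad \Phi\in\cP .
$$
E.~Milman \cite{Mil} extended it to all concave profiles compatible with the
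central limit theorem, again up to a multiplicative constant.

Sharp results have come from comparison with the Gaussian profile. Barthe
\cite{Bar01} showed that $I_{\mu^\infty}=I_\mu$ at any point of $(0,1)$ where
$I_\mu/G$ attains its infimum, and Yu \cite{Yu2} recently extended the equality
to a neighborhood of such a point, for smooth concave profiles. For a
non-Gaussian $\mu_\Phi$ there is no such point. Yu \cite{Yu1} also proved that
for log-concave measures $I_{\mu^\infty}/G$ tends at $0$ to the square root of
the logarithmic Sobolev constant; when $\Phi(x)=o(x^2)$ this limit is zero.
Finally Barthe, Bianchini and Colesanti \cite{BBC} showed that, for a smooth
potential, a coordinate half-space is stable if and only if the second
derivative of the potential on its boundary is at most the spectral gap.
Stability is only a necessary condition for optimality.

We show that for small sets the constant in \eqref{eq:approx} can be removed.
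For every $\Phi\in\cP$ the ratio $I_{\mu_\Phi^\infty}/I_{\mu_\Phi}$ tends to $1$
at $0$. Whether it is eventually equal to $1$ depends on the position of
$$
\ell_-=\liminf_{x\to+\infty}\frac{Ze^{\Phi}\Phi''}{\Phi'},\qquad
\ell_+=\limsup_{x\to+\infty}\frac{Ze^{\Phi}\Phi''}{\Phi'}
$$
with respect to
$$
c_*=\sqrt2\,e^{\pi/4}=3.10\ldots
$$
Suppose that $\Phi''$ has a limit at infinity, which is automatic if
$\Phi(x)=o(x^2)$. Our main result, Theorem~\ref{th:main}, asserts that if
$\ell_->c_*$ then there is $t_0>0$ such that
\begin{equation}\label{eq:exact}
I_{\mu_\Phi^n}(t)=I_{\mu_\Phi}(t)\qquad
\text{for all }n\ge1\text{ and all }t\in[0,t_0]\cup[1-t_0,1].
\end{equation}
This applies to $\Phi(x)=x^p$ for every $p\in(1,2]$. If $\ell_+<c_*$, then
\eqref{eq:exact} fails already for $n=2$, and the theorem measures the defect.
For the exponential law it gives
$$
I_{\nu^\infty}(t)=t-\frac{e^{\pi/4}}{\sqrt2}\,t^2+o(t^2),\qquad t\to0 .
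$$

The proof does not use semigroups. In Section~\ref{S2} we recall how Bobkov's
functional inequalities reduce the problem to monotone paths in a square. The
planar inequality that we need has two different extremals, a horizontal and a
vertical segment. It is proved in Section~\ref{S4}, by means of a vector field
built in Section~\ref{S3}, and it yields a tensorization theorem on manifolds
with no loss in the constant. Section~\ref{S5} shows that $c_*$ is optimal: it
is what one gains by rounding the corner of a union of two half-planes. The
measures $\mu_\Phi$ are treated in Section~\ref{S6}.

\section{A planar sufficient condition for dimension free isoperimetry}
\label{S2}

A \emph{path} is a Lipschitz curve $\Gamma$ in the square
$\{(t,y)\in[0,1]^2\}$, going from $(1,0)$ to $(0,1)$, along which $t$ is
non-increasing and $y$ is non-decreasing. We write $Y(t)$ for its height above
$t$, which is well defined outside a countable set. Its \emph{area} is
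$\int_0^1Y\,dt$. Given continuous functions $I,J:[0,1]\to\R^+$ vanishing at $0$
and $1$, set
$$
\cL_{I,J}(\Gamma)=\int_\Gamma\sqrt{J(y)^2dt^2+I(t)^2dy^2}.
$$
We call $(I,J)$ a \emph{Bobkov pair} if $\cL_{I,J}(\Gamma)\ge J(a)$ for every
$a$ and every path of area $a$.

The next principle is known; see Bobkov \cite{Bob97}, Bobkov--Houdr\'e
\cite{BH} and Barthe--Maurey \cite{BM}. We give the argument in the form that
we need.

\begin{proposition}\label{prop:tens}
If $(I,J)$ is a Bobkov pair and $I_\mu\ge I$, then
$I_{\mu^\infty}(t)\ge\max(J(t),J(1-t))$ for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
Let $f:M\to[0,1]$ be Lipschitz and $T(y)=\mu(f>y)$. Filling in the jumps of
the graph $t=T(y)$ gives a path $\Gamma$ of area $\int f\,d\mu$. The co-area
inequality \cite{BH} states that
$\int|\nabla g|\,d\mu\ge\int\mu_s(\partial\{g>y\})\,dy$ for bounded Lipschitz
$g$. Applied to the truncations of $f$, it shows that the image of
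$|\nabla f|\mu$ under $f$ dominates $I(T(y))dy$. Hence the image of the vector
measure $(J(f),|\nabla f|)\mu$ dominates, in each coordinate, the measure
$(J\,|dT|,I(T)dy)$, whose total variation is $\cL_{I,J}(\Gamma)$. Taking an
image does not increase total variation, so
\begin{equation}\label{eq:bobkov}
J\Big(\int f\,d\mu\Big)\le\int\sqrt{J(f)^2+|\nabla f|^2}\,d\mu .
\end{equation}
Suppose that \eqref{eq:bobkov} holds for $\mu^{n-1}$. Let $f$ be defined on
$M^n$ and let $g$ be its average over the first $n-1$ variables. Minkowski's
inequality gives
$$
\int\sqrt{J(f)^2+|\nabla f|^2}\,d\mu^{n-1}\ge\sqrt{J(g)^2+|\nabla g|^2},
$$
and \eqref{eq:bobkov} for $\mu^n$ follows by integration. Finally let
$A\subset M^n$ have finite boundary measure, so that
$\mu^n(\overline A)=\mu^n(A)$. Apply \eqref{eq:bobkov} to
$f=(1-d(\cdot,A)/\varepsilon)_+$ and to $1-f$, bound the square root by the sum
of the two terms, and let $\varepsilon\to0$.
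\end{proof}

\begin{lemma}\label{lem:gauss}
If $(I,J)$ is a Bobkov pair and $\kappa\ge0$, then so is
$\big(\sqrt{I^2+\kappa G^2},\sqrt{J^2+\kappa G^2}\big)$.
\end{lemma}

\begin{proof}
Map the square onto $\R^2$ by the Gaussian quantile function in each
coordinate. Area becomes Gaussian measure and $\cL_{G,G}$ becomes Gaussian
perimeter. So $(G,G)$ is a Bobkov pair, by the Gaussian isoperimetric
inequality. By Minkowski's inequality, the length associated with the new pair
is at least $(\cL_{I,J}^2+\kappa\cL_{G,G}^2)^{1/2}$.
\end{proof}

The following lemma is a variant of the estimate behind the main result of
\cite{BH}.

\begin{lemma}\label{lem:cheeger}
Assume that $I(t)\ge h\min(t,1-t)$ with $h>0$. Let $(1/2,m)$ be a point of a
path, and let $\Gamma'$ be one of the two arcs into which it cuts the path. If
$\bar J>0$ is such that $J(y)\le\bar J$ and $h|y-m|\le4\bar J$ on $\Gamma'$,
then
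$$
\cL_{I,J}(\Gamma')\ge
\int_{\Gamma'}\Big(J(y)+\frac{h^2}{16\bar J}(y-m)^2\Big)|dt| .
$$
In particular $(I,J_h)$ is a Bobkov pair, where $J_h(y)=\frac h4y(1-y)$.
\end{lemma}

\begin{proof}
Put $\lambda=h|y-m|/(4\bar J)\in[0,1]$. By the Cauchy--Schwarz inequality the
length element is at least $(1-\lambda^2)J(y)|dt|+\lambda I(t)dy$. An
integration by parts gives
$$
\int_{\Gamma'}|y-m|\min(t,1-t)\,dy=\frac12\int_{\Gamma'}(y-m)^2|dt|,
$$
and the first claim follows. For $J_h$, take $\bar J=h/4$ and add the two arcs.
A path of area $a$ then has length at least
$\frac h4\int_0^1\big(Y(1-Y)+(Y-m)^2\big)dt\ge J_h(a)$.
\end{proof}

\section{A calibration}\label{S3}

For $N\ge4$ let $\cF_N$ be the set of continuous concave functions
$F:[0,1]\to[0,e^{-N}]$ such that $F(0)=0$, $F'$ is positive and locally
Lipschitz on $(0,1]$, and
$$
k:=F'^2/\Lambda\ \text{ is non-decreasing, where }\Lambda:=\log(1/F).
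$$
This condition is the counterpart, for profiles, of the concavity of
$\sqrt\Phi$. Together with the concavity of $F$, it amounts to
\begin{equation}\label{eq:F2}
0\le-FF''\le\frac{F'^2}{2\Lambda}=\frac k2\qquad\text{a.e.}
\end{equation}
The function $F/F'$ vanishes at $0$ and has derivative at most
$1+1/(2\Lambda)$. Hence
\begin{equation}\label{eq:F1}
tF'(t)\le F(t)\le tF'(t)\Big(1+\frac1{2\Lambda(t)}\Big).
\end{equation}
In particular $k\le k(1)\le e^{-2N}$.

The constant $c_*$ enters through the functions
$$
\rho(\alpha)=\frac{e^{\alpha/2}}{\cos\frac\alpha2-\sin\frac\alpha2},\qquad
Q(\alpha)=\sin\alpha+\cos\alpha-1,\qquad 0\le\alpha<\frac\pi2 .
$$
Since $Q=2\sin\frac\alpha2(\cos\frac\alpha2-\sin\frac\alpha2)$, one checks on
$(0,\pi/2)$ that
\begin{equation}\label{eq:rho}
\begin{gathered}
\frac{\rho}{\rho'}=1-\tan\frac\alpha2=\frac{Q}{\sin\alpha},\qquad
(\rho\cos\alpha)'=(1-\sin\alpha)\rho',\\
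\rho(\alpha)\,\rho\Big(\frac\pi2-\alpha\Big)\,Q(\alpha)=c_* .
\end{gathered}
\end{equation}
Thus $\rho$ increases from $1$ to $+\infty$, while
$\rho\cos\alpha=e^{\alpha/2}(\cos\frac\alpha2+\sin\frac\alpha2)$ increases from
$1$ to $c_*$.

Fix $\sigma\in(0,1/8]$ and $B\ge10$ such that $10e^{-B/2}\le\sigma$. For
$v\ge0$ let $\beta(v)=\rho^{-1}(e^{(1-\sigma)v})$. Then $\beta(0)=0$ and
\begin{equation}\label{eq:beta}
\beta'=(1-\sigma)\Big(1-\tan\frac\beta2\Big),\qquad
\frac\pi2-\beta(v)\le\frac\pi2\cos\beta(v)\le5e^{-3v/4}.
\end{equation}
Given $F\in\cF_N$ and $m\in(0,1)$, we use the notation
$$
H=F'(m),\quad L=\Lambda(m),\quad
u=\log\frac{F(t)}{F(m)},\quad v=\log\frac{F(y)}{F(m)},
$$
and we let $R=\{(t,y);\ u>B,\ v>B\}$. Note that $L\ge N$ and $k(m)=H^2/L$.

\begin{proposition}\label{prop:cal}
Let $N$ be large enough in terms of $\sigma$ and $B$. Let $F\in\cF_N$ and let
$m$ satisfy $e^BF(m)<F(1)$. There is a Lipschitz function
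$\alpha:[0,1]\times[m,1]\to[0,\pi/2]$ such that
$$
\alpha(t,m)=0,\qquad \alpha=\beta(v)\ \text{ for }t\le m,\qquad
\tan\alpha=\frac{F'(t)}{F'(y)}\ \text{ on }R,
$$
and such that
$D:=\partial_t\big(F(t)\sin\alpha\big)+\partial_y\big(F(y)\cos\alpha\big)$
satisfies almost everywhere
$$
D\ge H\ \text{ outside }R,\qquad
D\ge H\sqrt{\frac{\Lambda(t)+\Lambda(y)-2}{L}}\ \text{ on }R .
$$
\end{proposition}

\begin{proof}
Consider $p=F'(t)/H$ as a function of $u$, and $q=F'(y)/H$ as the same function
of $v$. For $u\le0$ we have $p\ge1$. For $u\ge0$, the monotonicity of $k$ and
\eqref{eq:F2} give
\begin{equation}\label{eq:p}
\frac NL\le1-\frac uL\le p^2\le p\le1,\qquad
-\frac1{2N}\le\partial_u\log p\le0 .
\end{equation}
In particular $q\ge e^{-v/4}$, so by \eqref{eq:beta}
\begin{equation}\label{eq:tail}
\frac\pi2-\beta(v)\le\frac{\sigma q}2\qquad\text{for }v\ge B .
\end{equation}
Let $p_B\ge1-B/N$ be the value of $p$ at $u=B$. Set $\psi=\arctan(q/p)$,
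$\xi=\min(1,p/p_B)$ and
$$
\alpha_1=\frac\pi2-\min\Big(1,\frac{u_+}B\Big)\psi,\qquad
\alpha_2=\xi\,\beta(v).
$$
We define $\alpha=\alpha_1$ on $R$ and $\alpha=\min(\alpha_1,\alpha_2)$
elsewhere.

To see that $\alpha$ is continuous, hence Lipschitz, we check that
$\alpha_1\le\alpha_2$ where the two definitions meet. For $u\ge0$ we have
$\psi\ge\arctan q\ge q/2$, so \eqref{eq:tail} settles the side $u=B$, $v\ge B$.
On the side $v=B$, $u\ge B$, we have $\alpha_1=\arctan\xi\le\xi\beta(B)$,
because $\beta(B)\ge1$. The three identities for $\alpha$ are clear.

It remains to estimate
$$
\frac DH=p\,(\sin\alpha+\alpha_u\cos\alpha)+q\,(\cos\alpha-\alpha_v\sin\alpha).
$$
Almost everywhere on $\{\alpha=\alpha_i\}$ the derivatives of $\alpha$ are
those of $\alpha_i$. We write $\phi=\pi/2-\alpha$. When $u\le B$ we have
$\phi\ge u_+q/(2B)$, and therefore by \eqref{eq:p}
\begin{equation}\label{eq:1-p}
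(1-p)_+\le\frac{u_+}L\le\frac{u_+q^2}N\le\frac{2B}N\,q\phi .
\end{equation}

\smallskip\noindent
\emph{Case 1: $\alpha=\alpha_1$ and $u>B$.} Let
$r^2=F'(t)^2+F'(y)^2=k(t)\Lambda(t)+k(y)\Lambda(y)$. Then
$(\sin\alpha,\cos\alpha)=(F'(t),F'(y))/r$, and \eqref{eq:F2} yields
\begin{align*}
D&=r+\frac{F'(y)^2(FF'')(t)+F'(t)^2(FF'')(y)}{r^3}
\ge r-\frac{k(t)+k(y)}{2r}\\
&\ge\sqrt{r^2-k(t)-k(y)}\ge\sqrt{k(m)\big(\Lambda(t)+\Lambda(y)-2\big)} .
\end{align*}
This is the claim on $R$. If $v\le B$, then
$\Lambda(t)+\Lambda(y)-2\ge N+L-B-2\ge L$, so $D\ge H$.

\smallskip\noindent
\emph{Case 2: $\alpha=\alpha_1$ and $0<u<B$.} (For $u\le0$ we have
$\alpha<\alpha_1$.) Here $\phi=u\psi/B$ and
$$
\frac DH-1\ge\Big(q-\tan\frac\phi2-|\phi_u|\Big)\sin\phi-(1-p)-q|\phi_v| .
$$
By \eqref{eq:p}, $|\psi_u|$ and $|\psi_v|$ are at most $\psi/(2N)$. Hence
$|\phi_v|\le\phi/(2N)$ and $|\phi_u|\le\frac qp(\frac1{10}+\frac1{2N})$. Also
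$\tan\frac\phi2\le\frac q{2p}$ and $p\ge1-B/N$. So for large $N$ the factor of
$\sin\phi$ is at least $q/3$. Using $\sin\phi\ge\phi/2$ and \eqref{eq:1-p}, we
get
$$
\frac DH-1\ge q\phi\Big(\frac16-\frac{2B+1}N\Big)\ge0 .
$$

\smallskip\noindent
\emph{Case 3: $\alpha=\alpha_2$ and $v<B$.} Now
$$
\frac DH-1\ge\Big(p-\tan\frac\alpha2-\alpha_v\Big)\sin\alpha-(1-q)-p|\alpha_u| .
$$
We have $p\ge p_B\xi$ and $\tan\frac\alpha2\le\xi\tan\frac\beta2$. By
\eqref{eq:beta}, the factor of $\sin\alpha$ is thus at least
$\xi\big(\sigma\beta'(B)-B/N\big)$. Moreover
$\sin\alpha\ge\xi v\beta'(B)/2$, since $\beta$ is concave. Next, $\xi^2\ge N/L$
gives $1-q\le v/L\le\xi^2v/N$. Finally $\alpha_u=0$ for $u<B$, while for $u>B$
we have $p\le\xi$ and $|\alpha_u|\le\xi v/(2N)$. For large $N$ we obtain
$$
\frac DH-1\ge\xi^2v\Big(\frac{\sigma\beta'(B)^2}4-\frac2N\Big)\ge0 .
$$

\smallskip\noindent
\emph{Case 4: $\alpha=\alpha_2$, $v>B$ and $u<B$.} Here $\alpha=\beta(v)$, and
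$\alpha_v\sin\alpha=(1-\sigma)Q(\alpha)\le(1-\sigma)\sin\phi$. By
\eqref{eq:tail} and \eqref{eq:1-p},
\[
\frac DH-1\ge\sigma q\sin\phi-\frac{\phi^2}2-(1-p)_+
\ge q\phi\Big(\frac\sigma4-\frac{2B}N\Big)\ge0 .\qedhere
\]
\end{proof}

\section{Isoperimetric inequalities for small sets}\label{S4}

We first solve the planar problem. For $F\in\cF_N$ put
$$
F_\sigma(t)=F(t)\min\Big(1,\frac{1-t}\sigma\Big).
$$
This function coincides with $F$ on $[0,1-\sigma]$, and
$F_\sigma(t)\ge F(1/2)\min(t,1-t)$ on $[0,1]$.

\begin{theorem}\label{th:plane}
For every $\ell>c_*$ there exist $\sigma\in(0,1/8]$ and $N\ge4$ with the
following property. If $F\in\cF_N$, $0<a\le1/N$ and $-F''\ge\ell F'$ a.e.\ on
$(0,2a)$, then every path $\Gamma$ of area $a$ satisfies
$$
\cL_{F_\sigma,F_\sigma}(\Gamma)\ge F(a).
$$
\end{theorem}

\begin{proof}
We begin with the choice of the constants. Let
$$
c_\sigma=1+\int_1^\infty\big(1-\sin\rho^{-1}(x^{1-2\sigma})\big)\,dx .
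$$
Since $1-\sin\alpha\le\cos^2\alpha\le c_*^2/\rho(\alpha)^2$, the integrand is at
most $c_*^2x^{-3/2}$. By dominated convergence and \eqref{eq:rho}, as
$\sigma\to0$,
$$
c_\sigma\to1+\int_0^{\pi/2}(1-\sin\alpha)\rho'(\alpha)\,d\alpha=c_* .
$$
Fix $\sigma$ so that $c:=c_\sigma+\sigma\le\ell(1-2\sigma)^3$. Then fix $B$ as
in Section~\ref{S3}, and $\delta=e^{-2B}/4$. In what follows $N$ is as large as
needed in terms of $\ell,\sigma,B$, and $\cL$ stands for
$\cL_{F_\sigma,F_\sigma}$.

Choose points $(1/2,m_1)$ and $(m_2,1/2)$ on $\Gamma$. Reflecting the square in
its diagonal if necessary, we may assume $m_2\le m_1$. Since $m_1\le2a$, the
number
$$
m=\max(m_1,\delta a)
$$
lies in $[\delta a,2a]$. By \eqref{eq:F1}, for $y\ge m$,
\begin{equation}\label{eq:v}
(1-\sigma)\log(y/m)\le v\le\log(y/m).
\end{equation}
As $m\le2/N$, Proposition~\ref{prop:cal} applies to $F$ and $m$.

Let $A$ be the region below $\Gamma$ and $a_\pm=\int_0^1(Y-m)_\pm dt$, so that
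$a=m+a_+-a_-$. Let $s$ be the length of the interval $\{Y>1-\sigma\}$. Then
$s\le m_2\le m$ and $a_+\ge(1-2\sigma)s$. Cut $\Gamma$ at its last point
$(t_m,m)$ of height $m$ into a lower arc $\Gamma_-$ and an upper arc
$\Gamma_+$. On $\Gamma_+$ we have $t\le t_m\le1/2$, so
$$
\omega:=F(t)\sin\alpha\,dy+\mathbf 1_{\{y\le1-\sigma\}}F(y)\cos\alpha\,|dt|
$$
satisfies $0\le\omega\le d\cL$. Set
$$
P=\cL(\Gamma_-)+\int_{\Gamma_+}\omega\le\cL(\Gamma),\qquad
S=\iint_{A\cap R}(D-H)\,dt\,dy .
$$
The first two steps show that
\begin{equation}\label{eq:claim}
P\ge F(a)+S-\frac{4H}L\,|A\cap R| .
\end{equation}

\smallskip\noindent
\emph{Step 1: the upper arc.} Integrating the two terms of $D$ along horizontal
and vertical segments respectively, we get
$$
\int_{\Gamma_+}\omega=t_mF(m)+\iint_{A\cap\{y>m\}}D\,dt\,dy
-\int_0^sF(Y)\cos\alpha(t,Y)\,dt .
$$
Let $t<s$. Then $\alpha=\beta(v)$, and
$\int_m^1(1-\sin\beta(v))\,dy\le(c_\sigma-1)m$ by \eqref{eq:v}. We also have
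$F(m)\le(1+\sigma)Hm$, $F'(t)-H\ge\ell H(m-t)$ and $Y-c_\sigma m\ge1-2\sigma$.
Therefore
\begin{align*}
\int_m^Y(D-H)\,dy&-F(Y)\cos\alpha(t,Y)\\
&=F'(t)\int_m^Y\sin\beta(v)\,dy-F(m)-H(Y-m)\\
&\ge(F'(t)-H)(Y-c_\sigma m)-cHm\ \ge\ -cHt .
\end{align*}
For $t>s$ we use $D\ge H$ outside $R$. Writing $P_-=\cL(\Gamma_-)+t_mF(m)$, we
obtain
\begin{equation}\label{eq:upper}
P\ge P_-+Ha_+-\frac c2Hs^2+S .
\end{equation}

\smallskip\noindent
\emph{Step 2: the lower arc.} For almost every $x<m$, \eqref{eq:F2} and
$F(x)\ge Hx$ give
$$
\ell H\le-F''(x)\le\frac{k(m)}{2F(x)}\le\frac H{2Lx}.
$$
It follows that $2\ell mL\le1$. Since $(x-y)/x\le(m-y)/m$ for $y\le x\le m$,
Taylor's formula also yields
\begin{equation}\label{eq:taylor}
F(y)\ge F(m)-H(m-y)-\frac H{2Lm}(m-y)^2,\qquad 0\le y\le m .
\end{equation}

Assume first that $m=m_1$. We apply Lemma~\ref{lem:cheeger} to the arc from
$(1,0)$ to $(1/2,m)$, with $h=F(1/2)$ and $\bar J=F(m)\ge2hm$. The rest of
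$\Gamma_-$ is horizontal. Since $h^2\ge F'(1/2)^2/4\ge NH^2/(4L)$ and
$F(m)\le2Hm$, we find, using \eqref{eq:taylor},
\begin{align*}
P_-&\ge\int_0^1F(\min(Y,m))\,dt+\frac{NH}{128\,Lm}\int_0^1(Y-m)_-^2dt\\
&\ge F(m)-Ha_-+\frac{H}{Lm}\Big(\frac N{128}-\frac12\Big)a_-^2
\ \ge\ F(m)-Ha_-+\frac{\ell H}{2\sigma}a_-^2 .
\end{align*}
Between $m$ and $a$ we have $F'\ge\delta^{1/(2N)}H\ge(1-\sigma)H$, by
\eqref{eq:p} and \eqref{eq:v}. So
$$
F(a)\le F(m)+H(a-m)-\frac\ell2(1-\sigma)H(a-m)^2 .
$$
Insert these two estimates in \eqref{eq:upper}. Since
$(a_+-a_-)^2+a_-^2/\sigma\ge a_+^2/(1+\sigma)$, we get
$$
P-F(a)-S\ge\frac H2\Big(\ell\,\frac{1-\sigma}{1+\sigma}\,a_+^2-cs^2\Big)
\ge\frac{Hs^2}2\big(\ell(1-2\sigma)^3-c\big)\ge0 .
$$
This implies \eqref{eq:claim}.

Assume now that $m=\delta a$. Then
$P_-\ge\int_0^1F(\min(Y,m))\,dt\ge H(a-a_+)$. Moreover
$cs^2\le\ell m^2\le a/L$, and $F(a)\le aF(m)/m\le Ha(1+1/L)$. Thus
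\eqref{eq:upper} gives $P\ge F(a)+S-2Ha/L$. By \eqref{eq:v}, the complement of
$R$ in the square has area at most $2e^{2B}m=a/2$. So $|A\cap R|\ge a/2$, and
\eqref{eq:claim} holds again.

\smallskip\noindent
\emph{Step 3: the region $R$.} The divergence $D$ may be less than $H$ on $R$.
If $A$ reaches such points, we shall compensate for the loss by the component
of $\Gamma$ which $\omega$ does not see. Let $w=F(t)F(y)$ and
$W=\max_\Gamma w/F(m)$. On $A$ we have $\Lambda(t)+\Lambda(y)\ge L-\log W$.

If $W\le e^{-14}$, then $D\ge H\sqrt{1+12/L}\ge H(1+4/L)$ on $A\cap R$, and
\eqref{eq:claim} proves the theorem.

Let $W>e^{-14}$. Using $\sqrt x\ge\min(x,1)$ we get $D\ge H(1-(2+W)/L)$ on
$A\cap R$. Hence $P\ge F(a)-Ha(6+W)/L$. Now $a\le m/\delta$,
$F(a)\le2Hm/\delta$ and $H^2/L\le e^{-2N}$. So, for a constant $C$ depending
only on $\delta$,
$$
P^2\ge2F(a)P-F(a)^2\ge F(a)^2-Ce^{-2N}m^2W .
$$
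Let $\Gamma'$ be the part of $\Gamma$ where $w>e^{B-N}F(m)$. It lies in $R$. In
particular $t>m_2$ and $y>m_1$ there, so $t,y\le1/2$. With $r\le\sqrt2H$ as in
Case 1 above, we have on $\Gamma'$
$$
\frac{dw}r=F(t)\cos\alpha\,dy-F(y)\sin\alpha\,|dt|,
\qquad\text{hence}\qquad d\cL^2=\omega^2+\frac{dw^2}{r^2}.
$$
Since $w$ vanishes at the ends of $\Gamma$,
$$
\int_{\Gamma'}\frac{|dw|}r\ge\frac{(W-e^{B-N})F(m)}{\sqrt2H}\ge\frac{Wm}2 .
$$
By Minkowski's inequality, for $N$ large,
\[
\cL(\Gamma)^2\ge P^2+\frac{W^2m^2}4
\ge F(a)^2+m^2W\Big(\frac{e^{-14}}4-Ce^{-2N}\Big)\ge F(a)^2 .\qedhere
\]
\end{proof}

We now return to products. For $t\in[0,1/2]$ write
$\tilde I_\mu(t)=\min(I_\mu(t),I_\mu(1-t))$, and similarly for $\mu^\infty$. No
curvature assumption is made on $(M,\mu)$.

\begin{theorem}\label{th:tens}
Let $\ell>c_*$ and $h>0$, and let $N$ be large enough in terms of $\ell$ and
$h$. Let $F\in\cF_N$ satisfy $-F''\ge\ell F'$ a.e.\ on $\{F'\ge h/32\}$, and
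let $\kappa\ge0$. If
$$
\tilde I_\mu(t)^2\ge\kappa G(t)^2+\max(F(t),ht)^2\qquad\text{on }[0,1/2],
$$
then $\tilde I_{\mu^\infty}^{\,2}\ge\kappa G^2+F^2$ on $[0,1/2]$.
\end{theorem}

\begin{proof}
Let $\sigma$ and $N_0$ be the constants of Theorem~\ref{th:plane}. Take
$N\ge N_0$ with $e^{-N}\le h\sigma/(4N_0)$, so that $F_\sigma\le J_h$ on
$[1/N_0,1]$. Set
$$
I(t)=\max\big(F_\sigma(t),h\min(t,1-t)\big),\qquad J=\max(F_\sigma,J_h).
$$
Then $I_\mu^2\ge\kappa G^2+I^2$ on $[0,1]$. By Proposition~\ref{prop:tens} and
Lemma~\ref{lem:gauss}, it suffices to show that $(I,J)$ is a Bobkov pair.

Consider a path of area $a$. If $J(a)=J_h(a)$, Lemma~\ref{lem:cheeger} gives
the required bound. Otherwise $0<a<1/N_0$ and $J(a)=F(a)\ge ha/8$. Then
$F'(2a)\ge F(2a)/(4a)\ge h/32$ by \eqref{eq:F1}, and Theorem~\ref{th:plane}
applies.
\end{proof}

In practice the differential inequalities are only needed near $0$. Let
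$$
\Psi(x)=\sqrt{2\pi}\,G\Big(\frac x{2\sqrt\pi}\Big).
$$
This is an increasing bijection from $[0,\sqrt\pi]$ to $[0,1]$, and
$\Psi'=\sqrt{\log(1/\Psi)}$.

\begin{corollary}\label{cor:local}
Given $\ell>c_*$ and $h>0$, there is $\varepsilon>0$ with the following
property. Let $E$ be continuous on $[0,1/2]$, with $E(0)=0$ and $E(t)\ge ht$.
Assume that on some interval $(0,t_*]$ the function $E$ is $\mathcal C^2$, with
$E<1$, $E'>0$ and
\begin{equation}\label{eq:E}
\ell E'\le-E''\le\frac{E'^2}{2E\log(1/E)} .
\end{equation}
Let $k_0=\lim_{t\to0}E'^2/\log(1/E)$, and assume that
\begin{equation}\label{eq:k0}
k_0<\varepsilon\qquad\text{and}\qquad
E(t)>\Psi(\sqrt{k_0}\,t)\ \text{ on }(0,1/2],
\end{equation}
which is automatic if $k_0=0$. If $\kappa\ge0$ and
$\tilde I_\mu^{\,2}\ge\kappa G^2+E^2$ on $[0,1/2]$, then
$\tilde I_{\mu^\infty}^{\,2}\ge\kappa G^2+E^2$ on some interval $[0,t_0]$,
$t_0>0$.
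\end{corollary}

\begin{proof}
Take $N$ as in Theorem~\ref{th:tens}, and so large that $he^N\ge64\ell N$. Let
$\varepsilon$ be given by $\Psi(\sqrt\varepsilon)=e^{-N}$. By \eqref{eq:E},
$k_E=E'^2/\log(1/E)$ is non-decreasing on $(0,t_*]$, and on this interval
$E(t)=\Psi\big(\int_0^t\sqrt{k_E}\big)$. For small $t_0<t_*$ define
$$
F(t)=\Psi\Big(\int_0^t\sqrt{k_E(\min(x,t_0))}\,dx\Big),\qquad t\in[0,1].
$$
Then $F=E$ on $[0,t_0]$, $F\le E$ on $[0,t_*]$, and
$F(t)\le\Psi(\sqrt{k_E(t_0)}\,t)$. By \eqref{eq:k0} and compactness, if $t_0$
is small enough then $F\in\cF_N$ and $F\le E$ on $[0,1/2]$. At points $t>t_0$
where $F'\ge h/32$,
$$
-\frac{F''}{F'}=\frac{F'}{2F\Lambda}\ge\frac{he^N}{64N}\ge\ell .
$$
So Theorem~\ref{th:tens} applies to $F$.
\end{proof}

\section{Half-spaces versus rounded unions}\label{S5}

From now on $\Phi\in\cP$, $\mu=\mu_\Phi$ and $I=I_\mu$. Half-lines are
isoperimetric sets for even log-concave measures on the line \cite{Bob96}. So
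$I$ is concave and symmetric. With $b=1/Z$, for $x>0$ and $t=\mu([x,+\infty))$,
we have, wherever the derivatives exist,
\begin{equation}\label{eq:dict}
\log\frac b{I(t)}=\Phi(x),\qquad I'(t)=\Phi'(x),\qquad -I(t)I''(t)=\Phi''(x).
\end{equation}
In particular $\ell_-$ and $\ell_+$ are the lower and upper limits of $-I''/I'$
at $0$. A dilation of $\mu$ multiplies all the profiles $I_{\mu^n}$ by the same
constant and leaves $\ell_\pm$ unchanged.

\begin{proposition}\label{prop:upper}
If $\ell_+<c_*$, then for every $n\ge2$,
$$
\liminf_{t\to0}\frac1t\Big(1-\frac{I_{\mu^n}(t)}{I(t)}\Big)
\ge\frac{n-1}{2n}\,(c_*-\ell_+).
$$
\end{proposition}

\begin{proof}
The derivative of $\log I'$ is bounded near $0$, so $I'(0)$ is finite. After a
dilation, $I(t)=t+O(t^2)$ and $-I''\le\ell_++o(1)$.

Fix $\eta\in(0,\pi/4)$ and consider the arc
$$
(t,y)=\frac1{\rho(\eta)}\Big(\rho\big(\tfrac\pi2-\alpha\big),\rho(\alpha)\Big),
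\qquad\eta\le\alpha\le\frac\pi2-\eta .
$$
It goes from a point $(T,1)$ to $(1,T)$. Extend it by the half-lines
$\{t\ge T,\,y=1\}$ and $\{t=1,\,y\ge T\}$, and let $\Omega$ be the closed part
of the quadrant below the resulting curve. Let $\mathcal A$ be the area of
$\Omega\cap[0,T]^2$, and let $\mathcal S=\int\sqrt{y^2dt^2+t^2dy^2}$, the
integral being taken over the arc.

Put $\bar c=c_*/\rho(\eta)^2$. By \eqref{eq:rho}, along the arc $ty=\bar c/Q$
and
$$
(t\,dy,\,-y\,dt)=\bar c\,Q^{-2}(\sin\alpha,\cos\alpha)\,d\alpha .
$$
Computing the area as $\frac12\oint(t\,dy-y\,dt)$, we find
$$
\mathcal S=\bar c\int_\eta^{\frac\pi2-\eta}\frac{d\alpha}{Q^2},\qquad
\mathcal A=\frac{\bar c}{Q(\eta)}
+\frac{\bar c}2\int_\eta^{\frac\pi2-\eta}\frac{1+Q}{Q^2}\,d\alpha .
$$
Since $(Q'/Q)'=(Q-1)/Q^2$, it follows that
\begin{equation}\label{eq:gain}
\mathcal A-\mathcal S=\bar c\,\frac{1-Q'(\eta)}{Q(\eta)}\longrightarrow c_*
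\qquad\text{as }\eta\to0 .
\end{equation}

On $\R^n$ use the coordinates $t_i=\mu([x_i,+\infty))$, and for small $m>0$ let
$$
A(m)=\{(t_i,t_j)\in m\Omega\ \text{ for some }i<j\}.
$$
This set is monotone, so in the variables $x_i$ its boundary is a Lipschitz
graph over the hyperplane $\sum x_i=0$. The logarithm of the density is
Lipschitz too. Hence the boundary measure $P$ of $A(m)$ is its weighted surface
area. In the coordinates $t_i$ this is the integral over the boundary of
$(\sum I(t_i)^2\mathbf n_i^2)^{1/2}$, where $\mathbf n$ is the unit normal,
while $V=\mu^n(A(m))$ is the Lebesgue measure.

Split the cube according to the set of indices with $t_i\le Tm$. Where there is
no such index, $A(m)$ is empty. Where there is one, $A(m)$ is given by
$t_i\le m$. Where there are two, it is given by $(t_i,t_j)\in m\Omega$. The
remaining pieces contribute $O(m^3)$ to both $V$ and $P$. Thus
\begin{align*}
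V&=nm(1-Tm)^{n-1}+\tbinom n2\mathcal A\,m^2+O(m^3),\\
P&=nI(m)(1-Tm)^{n-1}+\tbinom n2\mathcal S\,m^2+O(m^3).
\end{align*}
As $I(V)-V=I(nm)-nm+O(m^3)$, we get
$$
P-I(V)=nI(m)-I(nm)-\tbinom n2(\mathcal A-\mathcal S)m^2+O(m^3).
$$
Moreover
$$
nI(m)-I(nm)=n\int_0^m\big(I'(x)-I'(nx)\big)dx\le\tbinom n2(\ell_++o(1))m^2 .
$$
Finally $V\sim nm$ depends continuously on $m$, so it takes all small values.
The claim follows from \eqref{eq:gain}.
\end{proof}

\section{Exact isoperimetric profile for log-concave measures}\label{S6}

For $\Phi\in\cP$ the function $\Phi'^2/(2\Phi)=2\big((\sqrt\Phi)'\big)^2$ is
non-increasing. Its limit at infinity is $\kappa_\Phi=\lim2\Phi(x)/x^2$, and
\begin{equation}\label{eq:phi2}
0\le\Phi''\le\Phi'^2/(2\Phi)\qquad\text{near }+\infty .
\end{equation}
So $\Phi''$ tends to $0$ whenever $\Phi(x)=o(x^2)$. In general, if $\Phi''$ has
a limit then this limit is $\kappa_\Phi$.

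\begin{theorem}\label{th:main}
Let $\Phi:\R^+\to\R^+$ be increasing, convex and $\mathcal C^2$ near $+\infty$,
with $\Phi(0)=0$ and $\sqrt\Phi$ concave. Let $\mu=\mu_\Phi$. Then
$I_{\mu^\infty}(t)/I_\mu(t)\to1$ as $t$ tends to $0$ or $1$.

Assume moreover that $\Phi(x)=o(x^2)$ or, more generally, that $\Phi''$ has a
limit at $+\infty$.
\begin{enumerate}
\item[(i)] If $\ell_->c_*$, there is $t_0>0$ such that $I_{\mu^\infty}=I_\mu$
on $[0,t_0]\cup[1-t_0,1]$. At these volumes, coordinate half-spaces solve the
isoperimetric problem for $\mu^n$, for every $n$.
\item[(ii)] If $\ell_+<c_*$, then $I_{\mu^2}(t)<I_\mu(t)$ for all small $t>0$.
\item[(iii)] For all values of $\ell_\pm$, as $t\to0$,
$$
\frac{(c_*-\ell_+)_+}2\,t-o(t)\le1-\frac{I_{\mu^\infty}(t)}{I_\mu(t)}
\le\frac{(c_*-\ell_-)_+}2\,t+o(t).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (ii) and the first inequality in (iii) follow from
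Proposition~\ref{prop:upper} and from $I_{\mu^\infty}\le I$. For the lower
bounds on $I_{\mu^\infty}$ we distinguish two cases.

\smallskip\noindent
\emph{The case $\kappa_\Phi=0$.} After a dilation, $b=e$. Let $\lambda\ge0$ and
$\ell$ satisfy $c_*<\ell<\ell_-+\lambda$, and put
$$
E(t)=\int_0^te^{-\lambda x}I'(x)\,dx,\qquad t\in[0,1/2].
$$
Then $e^{-\lambda t}I\le E\le I$, so $E(t)\ge ht$ for some $h>0$. Near $0$ we
have $-E''/E'=-I''/I'+\lambda\ge\ell$. Both $t$ and $I/I'$ are $O(I)$, so
\eqref{eq:dict} and \eqref{eq:phi2} give, for small $t$,
$$
-\frac{EE''}{E'^2}
\le e^{\lambda t}\Big(-\frac{II''}{I'^2}+\lambda\frac I{I'}\Big)
\le\frac1{2+2\log(1/I)}+O(I)\le\frac1{2\log(1/E)} .
$$
Thus \eqref{eq:E} holds, and $k_0=2\kappa_\Phi=0$. Corollary~\ref{cor:local}
with $\kappa=0$ shows that near $0$
$$
\tilde I_{\mu^\infty}(t)\ge E(t)\ge I(t)-\lambda\int_0^txI'(x)\,dx
\ge\Big(1-\frac{\lambda t}2\Big)I(t).
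$$
The last step uses that $I'$ is non-increasing. If $\ell_->c_*$ we take
$\lambda=0$, which proves (i). Otherwise any $\lambda>c_*-\ell_-$ is allowed.
This gives (iii) and the first assertion.

\smallskip\noindent
\emph{The case $\kappa_\Phi>0$.} After a dilation, $\kappa_\Phi=1$. By
\eqref{eq:dict}, $I'^2=2\chi\log(b/I)$ on $(0,1/2)$, where $\chi(t)$ decreases
to $1$ as $t\downarrow0$. So $\Psi^{-1}(I/b)$ has derivative $\sqrt{2\chi}/b$.
Integrating over $(0,1/2)$ shows that $K:=b\sqrt{2\pi}\ge1$, with equality only
if $I=G$. Integrating over $(0,t)$ shows that
\begin{equation}\label{eq:K}
I(t)\ge KG(t/K)\ge G(t)\ \text{ on }[0,1/2],\qquad I\sim G\ \text{ at }0 .
\end{equation}
Since $(G,G)$ is a Bobkov pair, $I_{\mu^\infty}\ge G$. This classical
comparison \cite{BM} proves the first assertion.

Suppose now that $\Phi''\to1$. Then $\ell_-=+\infty$, and only (i) remains to
be proved. We may assume $K>1$. The idea is to remove most of the Gaussian part
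of $I$: we shall apply Corollary~\ref{cor:local} with $\ell=4$, $\kappa=1-\eta$
and
$$
E=\sqrt{I^2-(1-\eta)G^2},
$$
for a small $\eta>0$. Its conclusion is then exactly (i).

Write $\tau=\log(1/t)$. As $t\to0$ we have $I'^2\sim G'^2\sim2\tau$ and
$E\sim\sqrt\eta\,G$. Integrating $(I/I')'=1-II''/I'^2$, and the same identity
for $G$, we see that
\begin{equation}\label{eq:mills}
\text{both }\ \frac I{I'}\ \text{ and }\ \frac G{G'}\ \text{ are equal to }\
t+(1+o(1))\frac t{2\tau}.
\end{equation}
Differentiating $E^2$ once and twice gives
$$
E'^2=I'^2-(1-\eta)G'^2+\Delta,\qquad -EE''=-II''-(1-\eta)+\Delta,
$$
where $\Delta=(1-\eta)(GI'-IG')^2/E^2\ge0$. By \eqref{eq:mills},
$\Delta=o(1/\tau)$ for fixed $\eta$. Hence $E'^2\sim2\eta\tau$ and
$-EE''\to\eta$. It follows that $E'>0$ near $0$, that $k_0=2\eta$ and that
$-E''/E'\to+\infty$. Next, $-II''\le\chi$ by \eqref{eq:phi2}. Therefore
\begin{align*}
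\frac{E'^2}2+EE''\log\frac1E
&\ge\chi\log\frac bI-(1-\eta)\log\frac1{\sqrt{2\pi}\,G}
-(\chi-1+\eta)\log\frac1E-o(1)\\
&=(1-\eta)\log\frac{KG}I+(\chi-1+\eta)\log\frac{bE}I-o(1).
\end{align*}
The last expression tends to $(1-\eta)\log K+\eta\log(b\sqrt\eta)$, which is
positive if $\eta$ is small. For such $\eta$, \eqref{eq:E} holds near $0$.

It remains to find $h$ and to check \eqref{eq:k0}. Let $\theta(t)=G(t)/t$. The
function $-t(\theta^2)'=2\theta(\theta-G')$ is positive and continuous on
$(0,1/2]$, and it tends to $2$ at $0$ by \eqref{eq:mills}. So it lies between
$1/C$ and $C$ for a numerical constant $C$. By \eqref{eq:K},
$$
E(t)^2-\eta G(t)^2\ge t^2\big(\theta(t/K)^2-\theta(t)^2\big)\ge h^2t^2,
\qquad h^2:=\frac{\log K}C .
$$
Note that $h$, and hence $\varepsilon$, does not depend on $\eta$. On the other
hand
$$
\Psi(\sqrt{2\eta}\,t)^2
=\eta\,t^2\,\theta\Big(t\sqrt{\tfrac\eta{2\pi}}\Big)^2
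\le\eta G(t)^2+\frac C2\,\eta\,t^2\log\frac{2\pi}\eta .
$$
So \eqref{eq:k0} holds for small $\eta$, and the proof is finished.
\end{proof}

\begin{example}
For $\Phi(x)=x^p$ with $1<p\le2$ we have $\ell_-=+\infty$. Thus in every
dimension, coordinate half-spaces of measure at most $t_0(p)$ are isoperimetric
sets for the density proportional to $\exp(-\sum|x_i|^p)$. The same conclusion
holds for $\Phi(x)=x+x^2/2$, which has Gaussian tails.
\end{example}

\begin{example}
For the exponential law, $I_\nu(t)=\min(t,1-t)$ and $\ell_\pm=0$. Assertion
(iii) is then the expansion announced in the introduction.
\end{example}

\begin{example}
Consider the density proportional to $(\cosh x)^{-\gamma}$, $\gamma>0$. Its
potential is in $\cP$. Here $\ell_\pm$ equals $0$, $2$ or $+\infty$ according
as $\gamma<2$, $\gamma=2$ or $\gamma>2$. So small coordinate half-spaces are
optimal in all dimensions if and only if $\gamma>2$. For the logistic law
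($\gamma=2$) they are stable \cite{BBC}, but they are not optimal even in the
plane.
\end{example}

\begin{remark}
The theorem contains Inequality \eqref{eq:approx} of \cite{BCR}. Indeed
$I_{\mu^\infty}/I_\mu$ tends to $1$ at both ends of $(0,1)$, and in between
$I_{\mu^\infty}\ge J_{2b}$ by Proposition~\ref{prop:tens} and
Lemma~\ref{lem:cheeger}. The lower bounds on $I_{\mu^\infty}$ proved above are
also valid, with the same proof, for any measure on a manifold whose profile is
at least $I_{\mu_\Phi}$.
\end{remark}

\begin{remark}
By \cite{BH96}, one cannot take $t_0=1/2$ in (i) unless $\mu$ is Gaussian. We
do not determine $I_{\mu^\infty}$ at intermediate volumes. At small volumes,
exact optimality is left undecided in two situations: when
$\ell_-\le c_*\le\ell_+$, and when $\kappa_\Phi>0$ and $\Phi''$ has no limit.
\end{remark}

\end{document}
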